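# Exact infinite-quasiperiodic criticality in monitored Haar circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the measurement-induced transition of the Hartley entropy in one-dimensional Haar-random circuits whose measurement rate is strongly modulated by a self-dual non-Pisot pattern. The result holds for every local dimension, including qubits, and for a set of wandering exponents $\beta$ that is dense in $(0,1)$. By bounding all errors in a real-space renormalization, we locate the critical point exactly and prove activated scaling with $\psi=\beta$, even when $\beta$ is below the Luck threshold. The solution also changes the proposed scaling picture in two ways. The critical entanglement grows as $L^\beta/\ln L$ rather than $L^\beta$. The correlation length exponent saturates the Luck bound for one family of patterns but strictly exceeds it for another, where we compute it in closed form.

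---

*Introduction* — Local measurements compete with unitary scrambling and produce a measurement-induced phase transition (MIPT). It separates a volume-law phase, which purifies exponentially slowly, from an area-law phase [1–3]. A static spatial pattern in the measurement rate can change the nature of this transition. For random patterns, Zabalo *et al.* found evidence for an infinite-randomness critical point [4].

Shkolnik *et al.* [5] considered quasiperiodic (QP) binary patterns whose digit count over $L$ sites fluctuates as $L^\beta$. They combined Clifford simulations with a replica renormalization argument at infinite local dimension. They concluded that when the pattern is relevant by Luck's criterion [6], the critical point depends only on $\beta$:

$$\ln t^*\sim L^{\beta},\qquad \nu=\frac1{1-\beta},\qquad S\sim L^\beta. \tag{1}$$

Here $t^*$ is the relaxation time, $\nu$ the correlation length exponent, and $S$ the half-chain entropy.

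The first two relations also follow from strong-disorder decimation [7] for aperiodic Ising chains and contact processes [8,9], and decimation has been applied to percolation with columnar disorder [10]. Our renormalization has the same leading step as these schemes. They discard subleading processes without bounding them, however, and we know of no proof of any part of Eq. (1) for a monitored circuit.

In this paper we construct such critical points rigorously. We work with the Hartley entropy, which is given by a minimal cut [1]. The same cut governs the other entropies at infinite local dimension [11,12], the limit in which Eq. (1) was derived. We prove the first relation and extend it below the Luck threshold. We show that the second holds for some patterns and fails for others, and that the third fails by a logarithm.

*Self-dual non-Pisot structures* — Fix integers $u\ge1$ and $d\ge3$, set $v=u+d$, and choose $k\in\{1,3\}$. Let a bar exchange the digits $0$ and $1$. Starting from $P_0=0$ and $Q_0=00$, define

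$$P_{n+1}=Q_n(W_nQ_n)^u,\qquad Q_{n+1}=Q_n(W_nQ_n)^v, \tag{2}$$

where the *connector* is $W_n=\bar P_n$ for $k=1$ and $W_n=\bar P_nP_n\bar P_n$ for $k=3$. The pattern is the two-sided limit of $\bar Q_nQ_n$, a binary coding of a primitive four-letter substitution. At each level $n$ it is an alternating sequence of *ordered* blocks $P_n,Q_n$ and *disordered* blocks $\bar P_n,\bar Q_n$.

Introduce the following matrix and its largest eigenvalue:

$$\mathsf M(s)=\begin{pmatrix}su&u+1\\ sv&v+1\end{pmatrix},\qquad \Lambda(s)=\frac{su+v+1+\sqrt{(su+v+1)^2+4sd}}2 .$$

Block lengths grow as $\lambda^n$, where $\lambda=\Lambda(k)$. The excess of zeros over ones in $P_n$ and $Q_n$ grows as $d^n$. Any segment splits into a bounded number of blocks from each level, so the wandering exponent is

$$\beta=\ln d/\ln\lambda .$$

Taking $u=\lfloor d^{1/\beta_0}\rfloor$ and $d\to\infty$ gives $\beta\to\beta_0$. These exponents are therefore dense in $(0,1)$.

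*Modulated circuits and observables* — Take an open chain of $L$ qudits of dimension $q\ge2$, labeled by a segment $(x_i)$ of the pattern. Apply a brick-wall circuit of independent Haar gates, with a one-site Haar gate on any unpaired end qudit. Between layers, measure site $i$ in the computational basis with probability

$$p(i)=\begin{cases}e^{-g+\delta},&x_i=0,\\ 1-e^{-g-\delta},&x_i=1.\end{cases} \tag{3}$$

The parameter $g$ sets the modulation strength, and $\delta\in[-1,1]$ tunes the transition.

Starting from $|0\cdots0\rangle$, let $S$ be $\log_q$ of the Schmidt rank at time $t$, across the central bond not covered by the last layer. We write $\overline S(L,t)$ for its average over circuits and segments. The purification time $\tau$ of a segment is the first time at which a maximally mixed input is pure with probability at least $1/2$. The symbol $\asymp$ means equality up to constant factors.

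*Results and scaling properties* — Our main result is the following.

**Theorem.** *For each $u,d,k$ there is a $g_0$ such that the following holds for all $g\ge g_0$, all $q\ge2$, and large $L$ and $t$.*

*(a) At $\delta=0$, every segment has $\ln\tau\asymp L^\beta$.*

*(b) At $\delta=0$,*

$$\overline S(L,t)\asymp\frac N{\ln N},\qquad N=\min(L^\beta,\ln t). \tag{4}$$

*(c) For $\delta\ne0$ there is a length $\xi$ such that $\ln\tau\asymp L^\beta$ for $L\le\xi$. As $\delta\to0$, $\xi=|\delta|^{-\nu+o(1)}$ with*

$$\nu=\frac1{1-\beta}\,\frac{\ln\Lambda(k)}{\ln\Lambda(\kappa)},\qquad \kappa=\begin{cases}1,&k=1,\\ 79/33,&k=3.\end{cases} \tag{5}$$

*(d) Let $L\ge C\xi$. For $\delta>0$ there is an area law, $\overline S\le C\xi$, and*

$$c\,\xi^\beta\le\ln\tau\le C\xi^\beta+\ln\ln L .$$

*For $\delta<0$, we have $\ln\tau\ge c\,\xi^{\beta-1}L$. There is also a volume law, $\overline S\ge c_\delta L$, once $L$ and $t/L$ exceed constants depending on $\delta$.*

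Table I lists three examples. The second has $\beta<1/4$, which is Luck-irrelevant for the clean percolation exponent $\nu=4/3$. Strong modulation nevertheless produces activated scaling there. This is consistent with Luck's criterion, which concerns weak modulation.

| $k$ | $u$ | $d$ | $\beta$ | $1/(1-\beta)$ | $\nu$ |
|---|---|---|---|---|---|
| 1 | 1 | 3 | 0.589 | 2.431 | 2.431 |
| 1 | 200 | 3 | 0.183 | 1.224 | 1.224 |
| 3 | 1 | 3 | 1/2 | 2 | 2.081 |

**Table I.** Exponents obtained from Eq. (5).

The logarithm in Eq. (4) has an entropic origin. A cut of zero cost crosses $Q_n$ at a rate $e^{-\Theta(d^n)}$. A cut that may sever one unmeasured leg can place it in any of $(v+1)^n$ elementary sub-blocks, far more than $d^n$. Each severed leg therefore raises the rate by a factor $e^{\Theta(n)}$, and about $d^n/n$ legs remove the barrier.

The excess over the Luck bound comes from a resonance. For $k=3$, the ordered and disordered blocks inside a connector are equally strong at every level. Neither can be decimated before the other, and the connector responds to a small detuning with weight $79/33$ instead of $3$. The initial growth of the detuning is then slower than $\lambda^n$.

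The appendices contain the proof. Appendix A maps the circuit to percolation, and Appendix B controls one renormalization step. Appendix C proves (a) and (c), Appendix D proves (b), and Appendix E proves (d).

*Discussion and summary* — We have established a family of infinite-QP critical points, together with both adjacent phases. The wandering exponent fixes the activation exponent, but $\nu$ also depends on the arrangement of the blocks. Part (d) proves two features suggested by the numerics of Ref. [5]. The area-law relaxation time is cut off at $\ln\tau\asymp\xi^\beta$, and it has no Griffiths power law in $L$.

The theorem concerns the Hartley entropy and strong modulation by the patterns (2). It does not cover the von Neumann entropy at fixed $q$ or the particular substitutions simulated in Ref. [5], so it does not contradict those Clifford data. It does show that the minimal-cut limit does not give a pure $L^\beta$ law. Whether the logarithm survives at finite $q$, or for random patterns, remains open.

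## Appendix A: Minimal cuts

Represent qudit $i$ between layers $t-1$ and $t$ by the square $[i-1,i]\times[t-1,t]$. Lattice points with even coordinate sum are gates, and we call them *primal*. The other points are *dual*. A square carries its primal diagonal if the qudit is unmeasured, and its dual diagonal otherwise.

We call primal and dual the two *colors*. Paths of different colors never meet. A rectangle has a horizontal crossing of one color exactly when it has no vertical crossing of the other. Complementing the digits, reversing $\delta$ and shifting time by one exchanges the colors; we call this *duality*. Each circuit is a rectangle in the plane built on the infinite pattern.

The *cost* of a path on the dual lattice is the number of absent diagonals it uses. Let $o$ be the top dual vertex at the entanglement cut. Almost surely, $S$ is the least cost of a path from $o$ to the left, right or bottom side [1]. We recall the argument, which is that of Ref. [13].

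A cut bounds the rank from above. Conversely, Menger's theorem gives as many edge-disjoint primal paths between the two halves of the output as the least cost. Replace each gate by a tensor with Kronecker deltas along these paths and all-ones vectors on its other legs. This attains the bound for every measurement record. The relevant minor is thus a nonzero polynomial in the gate entries, and so it is nonzero for almost all unitary gates.

By the same argument, a maximally mixed input becomes pure exactly when a dual path crosses the rectangle horizontally.

We use three standard facts about independent squares [14].

- Events that are monotone in the same direction are positively correlated (FKG).
- The probability that such events occur on disjoint sets of squares is at most the product of their probabilities (BK).
- The derivative of a monotone event's probability is a sum over pivotal squares (Russo).

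We also use sprinkling [15]. When $\delta_1$ is raised to $\delta_2$, each primal diagonal becomes dual independently, with probability at least $ce^{-g}(\delta_2-\delta_1)$. Hence

$$\mathbb P_{\delta_1}(S\le m)\le\big[ce^{-g}(\delta_2-\delta_1)\big]^{-m}\,\mathbb P_{\delta_2}(S=0). \tag{A1}$$

## Appendix B: One renormalization step

### 1. Definitions

Set

$$\Delta_n=gd^n,\qquad \Gamma_0=g,\qquad \Gamma_{n+1}=\Gamma_n+(u+1)\Delta_n .$$

Then $\Gamma_{n+1}\ge3\Gamma_n$ and $\Delta_n/d\le\Gamma_n\le C\Delta_n$. Define also

$$\gamma=\frac1{100vd},\qquad T_n=e^{2\Gamma_n/3},\qquad \eta_n=e^{-\gamma\Delta_n/(3d)} .$$

Constants depend only on $u,d,k$, except in asymptotic statements about $L,t,\delta$, where they may also depend on $g$. The symbol $o_g(1)$ tends to zero as $g\to\infty$, uniformly in $n$. A quantity is *negligible* if it is at most $e^{C\Delta_n-c\Delta_n^2}$. Time scales are rounded to even integers.

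The *own color* of a block is primal if the block is ordered, and dual otherwise. A *break* of a block $Z$ is a horizontal crossing of $Z$ in the opposite color. A *bridge* is an opposite-color horizontal crossing of the triple formed by $Z$ and its two neighbors.

Let $f(T)$ be the probability of a bridge in a time window of length $T$. The *rate* of a triple is $\rho=f(T_n)/T_n$, averaged over the parity of the starting time. With both neighbors of type $Q$, write the rates of $P_n,Q_n,\bar P_n,\bar Q_n$ as $e^{-a_P},e^{-a_Q},e^{-b_P},e^{-b_Q}$. Put $y_Z=b_Z-a_Z$. We abbreviate $\rho_Q=e^{-a_Q}$, and let $\rho_*$ be the largest of the four rates.

Define $\theta_0=2$ and, using the level-$n$ rates,

$$\theta_{n+1}=\Delta_n^2\,e^{\max(a_P,b_P)+|y_P|},\qquad \ell_n=\Delta_n^2\theta_n .$$

Let $z_0=e^{-g/2}$ and $z_{n+1}=z_n+e^{-\Delta_n/2}$, so that $z_n=o_g(1)$. Level $n$ is *regular* if the following hold at that level and all earlier ones.

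**(R1)** $a_P,b_P$ are within $\gamma\Delta_n$ of $\Gamma_n$, and $a_Q,b_Q$ are within $\gamma\Delta_n$ of $\Gamma_n+\Delta_n$.

**(R2)** A given own-color vertex on one side of a block is connected inside the block to the other side, within time distance $\theta_n$, with probability at least $1-z_n$. We call this an *attachment*.

**(R3)** Changing the types of the neighbors changes a rate by a factor $1+O(\eta_n)$.

At a regular level, $\ell_n\le e^{2\Gamma_n/5}$. Both $\ell_n/T_n$ and $\rho_*T_n$ are then at most $e^{-\Gamma_n/4}$.

Level $0$ is regular. With $p=e^{-g+\delta}$, breaking $0$ requires one dual diagonal. Breaking $00$ requires a dual diagonal on each side of a middle vertex. Attachments fail with probability $O(e^{-g})$. The rates are therefore $p$ and $2p^2$ up to factors $1+O(\eta_0)$, and the barred rates follow by duality.

### 2. Barriers

A *barrier* across a strip of blocks is a horizontal curve with one own-color *segment* in each block. Consecutive segments end at vertically adjacent vertices and are joined by the unit interval between them. A path can meet a barrier only on a segment of its own color.

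A *cell* is a time window of length $\ell_n$. A *slab* is the closed region between the barriers chosen in consecutive cells, or between a barrier and the end of the window.

**Lemma 1.** *At a regular level, a cell in a strip with a bounded number of blocks contains a barrier, except with negligible probability. For each triple and $T\ge16\ell_n$,*

$$f(T)=\rho T\Big[1+O\big(\sqrt{\ell_n/T}+\rho T+e^{-\Gamma_n/8}\big)\Big]. \tag{B1}$$

*Also, $f(T)\asymp\min(1,\rho T)$ for $T\ge4\ell_n$. A break has probability at most $C\rho T$ for $T\ge\ell_n$, and probability $(1+o_g(1))\rho T$ for $T=T_n$.*

*Proof.* Given a break, choose its endpoints and attach them across the neighboring blocks, which are independent of it. This gives

$$f(T)\le\mathbb P(\text{break in time }T)\le(1-z_n)^{-2}f(T+2\theta_n). \tag{B2}$$

In particular, breaks in time $3\theta_n$ have probability $o_g(1)$.

On each block boundary, take the two vertices at times $s$ and $s+1$. Suppose that these are all attached across the block of their own color, and that no block breaks in the surrounding window of length $3\theta_n$. The vertical crossing of each block then joins its two attachments, which produces a barrier. This has probability $1-o_g(1)$, and a cell allows $\lfloor\Delta_n^2/3\rfloor$ independent attempts.

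Now suppose that every cell has a barrier. A break lies in one slab. A bridge can also be confined to one slab, as follows. Keep its part from the last visit to the left side or a left-neighbor segment until the next visit to the right side or a right-neighbor segment. Complete this part along those segments.

A slab lies in two cells. Using disjoint windows for the lower bound and overlapping windows for the upper bound, we get, for $T\ge T_1\ge4\ell_n$,

$$1-(1-f(T_1))^{\lfloor (T-1)/T_1\rfloor}\le f(T)\le\Big(\frac T{T_1-2\ell_n}+1\Big)f(T_1)+Te^{-c\Delta_n^2}.$$

This gives the estimates up to constants. Applying it to both $T$ and $T_n$, with $T_1=\sqrt{\ell_n\min(T,T_n)}$, gives (B1). The statements about breaks then follow from (B2). ∎

### 3. The recursion

Define $\phi(r)=2$ for $k=1$, and for $k=3$ define

$$\phi(r)=r+2+\frac{r^2}{(r+2)^2}-\frac4{(r+1)(r+2)} . \tag{B3}$$

The latter function is increasing, satisfies $\phi(r)\asymp r$, and has bounded $r\phi'/\phi$. Put $\chi=e^{b_P}\phi(e^{y_P})$.

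**Lemma 2.** *If level $n$ is regular, then (R2) and (R3) hold at level $n+1$. The new rates satisfy*

$$a_Z'=(w+1)a_Q-w\ln\chi+O(\eta_n), \tag{B4}$$

*where $w=u$ for $Z=P$ and $w=v$ for $Z=Q$. The same relation holds with $a$ and $b$ exchanged.*

*Proof.* By duality it suffices to treat an ordered block of level $n+1$. Call its $Q_n$ sub-blocks $X_0,\dots,X_w$. We drop the subscript $n$ from $\Gamma,\Delta,\ell$.

*Attachments.* Consider a window of length $c\,e^{\min(a_P,b_P)}$. A connector and its two neighbors have a primal crossing there if each $\bar P_n$ has a bridge and the middle $P_n$, when present, has no break. By FKG and Lemma 1, this has probability at least $ce^{-2|y_P|}$. The crossing therefore occurs within time $\theta_{n+1}$, except with negligible probability.

Some $X_i$ breaks within time $2\theta_{n+1}$ with probability at most $C\rho_Q\theta_{n+1}\ll e^{-\Delta/2}$. Otherwise the vertical crossings of the $X_i$ join the connector crossings to one another and to an attachment across an end sub-block. This proves (R2).

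*Reduction to a ladder.* Let $\mathcal E$ be the event that the level-$(n+1)$ block has a bridge in a window of length

$$T'=e^{\Gamma+5\gamma\Delta}.$$

Divide this window into *slots* of length $T_n$, and the slots into cells. Consider all level-$n$ blocks in the level-$(n+1)$ triple. Assign a slot the outcome $Z$ if $Z$ is not a $\bar Q_n$, has a bridge in that slot, and is the only block that breaks there. Otherwise the outcome is empty.

The outcomes are independent and identically distributed. Breaks of different blocks are independent, so outcome $Z$ has probability $\rho T_n[1+O(e^{-\Gamma/8})]$. Here $\rho$ is the rate of the actual triple around $Z$.

These outcomes define a planar *ladder*. Each block is a vertical wire of its own color. An outcome $Z$ cuts the wire of $Z$ and joins the wires of its neighbors. Let $\mathcal E_0$ be the event of a horizontal dual crossing in this ladder.

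Call a configuration *tame* if:

1. every cell has a barrier;
2. no block breaks within the cells adjacent to a slot boundary;
3. at most one block breaks in each slot;
4. no $\bar Q_n$ breaks in the whole window.

On tame configurations, every ladder connection is present in the lattice. Condition 2 joins the segments of each block across slot boundaries. If $Z$ has no bridge in a slot, its triple has a vertical crossing in the color of $Z$. That crossing must meet the segments of $Z$ on the first and last barriers of the slot. If $Z$ has a bridge, the bridge meets the vertical crossings of both neighbors, which exist by condition 3.

The ladder has either a horizontal dual crossing or a vertical primal crossing, and each is reproduced in the lattice. Hence $\mathcal E=\mathcal E_0$ on tame configurations.

Both events require every $X_i$ to break. Put $R=\rho_*T'$, so that $1\le R\le e^{6\gamma\Delta}$. Sum over the blocks and slots where tameness fails, and use independence between blocks. Up to a negligible term,

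$$\begin{aligned}|\mathbb P(\mathcal E)-\mathbb P(\mathcal E_0)|&\le C(\rho_QT')^{w+1}\Big[R\frac\ell{T_n}+R\rho_*T_n+e^{-b_Q}T'\Big]\\&\le C(\rho_QT')^{w+1}e^{-\Delta/(5d)} .\end{aligned}\tag{B5}$$

The three terms correspond to conditions 2, 3 and 4. When an offending break belongs to some $X_i$, it also serves as the required break of that block, and the same bound applies.

*Poisson comparison.* Replace the outcomes by independent Poisson processes with intensities $\mathbb P(Z)/[T_n\mathbb P(\text{empty})]$. For every pattern with at most one point per slot, the likelihood ratio between the two models is the same number, $1+O(R\rho_*T_n)$. Patterns with two points in one slot contribute at most the bound (B5). Patterns in which some $X_i$ has two points contribute at most $C(\rho_QT')^{w+2}$.

We may therefore assume that each $X_i$ has exactly one point, at time $s_i$. The estimate used for attachments also holds for the Poisson ladder. It shows that the two outer level-$(n+1)$ blocks are crossed, except with negligible probability. It also shows that dual paths in a connector have a negligible tail beyond height $2\theta_{n+1}$.

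Let $G(s)$ be the probability that the two ends of a connector, at times $0$ and $s$, are dual-connected inside it. The connectors are independent. Integrating over the $s_i$ gives

$$\mathbb P(\mathcal E)=T'\prod_{i=0}^w\rho_{X_i}\Big(\int_{-\infty}^\infty G(s)\,ds\Big)^w\big[1+O(e^{-\gamma\Delta})\big]. \tag{B6}$$

The additive errors have been absorbed because $\int G\ge cT'e^{-8\gamma\Delta}$, as we now check.

*The connector.* The probability $G$ is monotone in each intensity. By (R3), we may thus use $J=e^{-b_P}$ and $h=e^{-a_P}$, at a relative cost $O(\eta_n)$. For $k=1$, we have $G(s)=e^{-J|s|}$ and $\int G=2/J$.

For $k=3$, measure time in units of $1/J$ and set $r=h/J$. Follow the set of dual wires connected to the source through the past. Initially it contains both wires with probability $\pi=r/(r+2)$, the chance that the most recent point was on the middle block. Otherwise it contains only the first wire.

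Each wire in the set is lost at rate $1$. A single wire is restored to both at rate $r$. The mean occupation times are:

| Initial state | Both | First only | Second only |
|---|---|---|---|
| First only | $r/2$ | $(r+2)/(2r+2)$ | $r/(2r+2)$ |
| Both | $(r+1)/2$ | $1/2$ | $1/2$ |

The target is connected whenever the second wire is in the set. If only the first is, the target is connected through the future with probability $\pi$. Adding these contributions and doubling for negative times gives (B3). In both cases, $\int G=\chi[1+O(\eta_n)]$.

*Conclusion.* The proof of Lemma 1 needs only (R2), the bound on the cell length, and smallness of the bridge probability. It now applies at level $n+1$. Since $\ell_{n+1}/T'\le e^{-\gamma\Delta}$, it converts (B6) into a rate with relative error $O(e^{-\gamma\Delta/2})$. This proves (B4).

The level-$n$ triples entering (B6) do not depend on the types of the outer level-$(n+1)$ blocks, because all such blocks begin and end with $\bar Q_n$. Changing those types therefore changes the new rate only by a factor $1+O(e^{-\gamma\Delta/2})$. This proves (R3). ∎

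## Appendix C: Flow and correlation length

### 1. The critical line

Since $\phi(r)\phi(1/r)\asymp1$, the averages $m_Z=(a_Z+b_Z)/2$ obey

$$m_Z'=(w+1)m_Q-w\,m_P+O(1).$$

The linear part has eigenvalues $1$ and $d$, and it is solved by $(\Gamma_n,\Gamma_n+\Delta_n)$. The deviation from this solution is $O(d^n)=O(\Delta_n/g)$. For large $g$, regularity therefore persists as long as $|y_P|,|y_Q|\le\gamma\Delta_n$.

The differences obey

$$y_Z'=(w+1)y_Q+wF(y_P)+O(\eta_n),\qquad F(y)=y+\ln\frac{\phi(e^y)}{\phi(e^{-y})}. \tag{C1}$$

By duality, $y_Z(\delta)=a_Z(-\delta)-a_Z(\delta)$. This vanishes at $\delta=0$, so every level is regular there. It increases with $\delta$, and we take $\delta>0$ from now on.

Let $n_*$ be the first level at which $\max(y_P,y_Q)\ge\gamma_1\Delta_n$. By (C1), we can fix $\gamma_1>0$ so small that level $n_*$ is still regular. At that level, $y_P\asymp y_Q\asymp\Delta_{n_*}$. Define $\xi=|P_{n_*}|$, and set $\xi=\infty$ at $\delta=0$.

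Consider a segment of length $L\le\xi$. It contains an ordered block of a regular level with $\Delta_n\asymp L^\beta$. It is also contained in a triple centered on an ordered block of such a level. Lemma 1 bounds its crossing time from both sides and gives $\ln\tau\asymp L^\beta$. This proves (a) and the first assertion of (c).

### 2. Sensitivity to the detuning

To find $\xi$, we must control (C1) while $\delta$ is still smaller than its error term.

**Lemma 3.** *For small $\delta>0$, let $n_0$ be the first level with $\eta_{n_0}\le\delta^2$. At that level, $\delta\le y_Z\le\delta^{1-o(1)}$.*

*Proof.* Equation (3) gives $\partial_\delta p\ge p(1-p)$. The Efron–Stein inequality bounds the variance of an indicator by $\sum_e p_e(1-p_e)\mathbb P(e\text{ pivotal})$. Together with Russo's formula, it gives $\partial_\delta f\ge f(1-f)$ for an ordered block. Integrating from $-\delta$ to $\delta$ yields $y_Z\ge\delta$ at every regular level.

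For the upper bound, couple the configurations at $\pm\delta$ monotonically. Call the one with fewer own-color diagonals in a given block its *weak* configuration. Below, breaks, barriers and rates refer to the weak configurations, so barriers are common to both. Given the weak configurations, each square differs with probability at most $2\delta$.

For a window $I$ of two cells, let $I^+$ add one cell at each end. Let $\mathcal D_Z(I)$ be the event that one configuration has a bridge across $Z$ in $I$, while the other has none in $I^+$. Define

$$D_n=\sup\frac{\mathbb P(\mathcal D_Z(I))}{\rho_Z\ell_n},$$

with the supremum over level-$n$ triples and windows. The event requires a break and a differing square, so $D_0\le C\delta\ell_0$.

Confining bridges to slabs, as in Lemma 1, gives

$$\rho_Z(\delta)\le\rho_Z(-\delta)[1+O(\eta_n)]+CD_n\rho_Z(\delta)$$

for ordered $Z$. Thus $y_Z\le C(D_n+\eta_n)$ whenever $D_n$ is small.

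Suppose $y_P,y_Q\le1$ at level $n$. Consider $\mathcal D$ for an ordered block of level $n+1$. Its enlarged window has length $T''=4\ell_{n+1}$, and $R''=\rho_*T''\le C\Delta_n^4$. Tile it by level-$n$ cells, and suppose first that they all contain barriers.

Identify the outermost dual segments with the sides of the strip. Some slab must connect its dual segments differently in the two configurations. Otherwise the bridge could be copied slab by slab. Let $I$ be the two cells containing this slab. Some square in $I$ differs.

If a block has no break in the slab, planar duality joins its two segments in both configurations. Thus some interior block $Z$ breaks in the slab. If it is the only block that does, the connections are determined by whether the slab contains a bridge across $Z$. This leaves two cases.

1. Two edge-disjoint breaks, in the same or different blocks, occur within three cells of $I$.
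2. The event $\mathcal D_Z(I)$ occurs, and each $X_i\ne Z$ breaks in rows outside $I^+$.

To see this, suppose case 1 fails. Then no other slab meeting $I^+$ contains a break, so none contains a bridge across $Z$. The required breaks of the other $X_i$ must also lie outside those slabs.

In case 2 the listed events are independent. Summing over $I$ and $Z$ bounds its probability by $CD_nR''(\rho_QT'')^{w+1}$.

In case 1 we use BK, the remaining required breaks of the $X_i$, and a union bound over the differing square. This gives

$$C\delta\,(\lambda^n\ell_n)(\rho_*\ell_n)R''(\rho_QT'')^{w+1}.$$

Here $\lambda^n\ell_n^2\rho_*\le1$, because $\ell_n\le e^{2\Gamma_n/5}$. A missing barrier contributes $\delta$ times a negligible quantity, since some square must still differ.

By (B4), the new rate times $T''$ is at least $c(\rho_QT'')^{w+1}(R'')^{-w}$. Disordered blocks are covered by duality. Therefore

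$$D_{n+1}\le C\Delta_n^{4(v+1)}(D_n+\delta).$$

Now $n_0=O(\ln\ln(1/\delta))$. Induction gives $D_n\le\delta e^{O(n^2+1)}=\delta^{1-o(1)}$ and $y_Z\le1$ for all $n\le n_0$. ∎

### 3. The exponent

For $k=3$, Eq. (B3) gives $\phi(1)=22/9$ and $\phi'(1)=46/27$. Hence

$$F'(0)=1+\frac{2\phi'(1)}{\phi(1)}=\frac{79}{33}.$$

For both values of $k$, we have $F(y)=\kappa y+O(y^2)$ near zero. For all $y\ge0$, we have $F(y)\ge y$ and $F(y)=ky+O(1)$.

After level $n_0$, the errors in (C1) are at most $\delta^2$. Project the nonnegative vector $(y_P,y_Q)$ on the positive left eigenvector of $\mathsf M(\kappa)$. The projection grows by a factor $\Lambda(\kappa)$ per step, with summable relative errors, until it reaches a small constant. By Lemma 3, this happens at a level $n_1$ with

$$\Lambda(\kappa)^{n_1}=\delta^{-1+o(1)} .$$

Since $F(y)\ge y$, the vector exceeds any fixed constant after a bounded number of further steps. From then on it is multiplied by $\mathsf M(k)$, with error $O(1)$, so $y_Z\asymp\lambda^{n-n_1}$.

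The definition of $n_*$ gives $\lambda^{n_*-n_1}\asymp d^{n_*}$, or equivalently $\xi^{1-\beta}\asymp\lambda^{n_1}$. This is Eq. (5), and it completes the proof of (c).

## Appendix D: Critical entanglement

### 1. Lower bound

Choose the largest $n$ with $|Q_n|<L/2-1$ and $T_n\le t$. Then $\Delta_n\asymp N$. For a fraction of segments bounded away from zero, $o$ lies in an ordered level-$n$ block and outside its two end sub-blocks.

By (c), level $n$ is still regular at $\delta'=e^{-Cn}$ if $C$ is large. At this parameter, the top cell of the block contains a primal barrier segment, except with negligible probability. A path of zero cost from $o$ must then break an end sub-block within that cell. Thus

$$\mathbb P_{\delta'}(S=0)\le e^{-c\Delta_n}.$$

Equation (A1) gives $\mathbb P_0(S\le m)\le e^{Cnm-c\Delta_n}$. Hence $S\ge c\Delta_n/n$ with high probability for these segments, which is the lower bound in Eq. (4).

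### 2. Crossings of small cost

Set $\delta=0$, and use the slots and the window $T'$ of Lemma 2. Suppose that each slot of $X_i$ is *marked* with probability $\mu_iT_n$, where $\mu_iT'\le e^{-\gamma\Delta_n}$. A mark may depend on the squares of $X_i$ in that slot and on an independent coin. Each mark comes with a chosen dual-lattice path across $X_i$ in its slot.

**Lemma 4.** *With probability at least $\frac34T'\chi^w\prod_i\mu_i$, each $X_i$ has exactly one marked slot, and dual paths in the connectors join the chosen paths into one crossing. We may also require that one specified $X_i$ has no break in any unmarked slot.*

*Proof.* Condition on the $X_i$. This fixes the endpoints of the paths, and the connectors remain independent.

Apply the ladder construction to a single connector, now cutting its end wires at every break. By Lemma 1, this changes their intensities by a factor $1+o_g(1)$. On tame configurations, the dual ladder connections use only squares of the connector. The failure of tameness and the Poisson comparison together cost $O(e^{-\Delta_n/(5d)})$.

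To join the prescribed endpoints to the wires, require their attachments, and require that no break occurs in the three slots around either endpoint. The latter fails with probability $O(\rho_*T_n)$. Once those slots are declared empty, the ladder connection is independent of the attachments.

Endpoints at times $s,s'$ are therefore joined with probability at least

$$(1-2z_n)\widetilde G(s-s')-O(e^{-\Delta_n/(5d)}),$$

where $\int\widetilde G=(1-o_g(1))\chi$, and the times are away from the ends of the window. The additive error is much smaller than $\chi/T'$.

Now sum over the marked slots, as in (B6). Excluding further marks, or further breaks of one $X_i$, costs only a factor $1-o_g(1)$. ∎

Let $\mu_n(m)T_n$ be the probability that $Q_n$ is crossed at cost at most $m$ in time $T_n$, taking the smaller value over starting parities. We pass from the window $T'$ to the window $T_{n+1}$ by independent attempts. This retains at least $0.9$ of the rate, or else yields a probability of at least $e^{-\Gamma_{n+1}/6}$.

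*One severed leg.* We claim that

$$\mu_n(1)\ge r_n\rho_{Q_n},\qquad r_n=10\cdot2^n . \tag{D1}$$

At level $0$, this holds because $\mu_0(1)\ge ce^{-g}$ and $\rho_{Q_0}\asymp e^{-2g}$.

For the induction step, choose one of the $v+1$ sub-blocks. Mark its slots that have a crossing of cost one but no break. By Lemma 1 and thinning with the coin, the marks can be given rate $(r_n-2)\rho_{Q_n}$. In the other sub-blocks, mark slots that contain a break.

Apply Lemma 4, requiring that the chosen sub-block has no break in any slot. The resulting events are disjoint for different choices of sub-block. Since $v+1\ge5$, Eq. (B4) gives

$$\frac{\mu_{n+1}(1)}{\rho_{Q_{n+1}}}\ge0.6\,(v+1)(r_n-2)\ge2r_n .$$

This proves (D1).

*Many severed legs.* Fix a level $j$. For $n\ge j$, put

$$m=(v+1)^{n-j},\qquad K_j=r_j,\qquad K_{n+1}=K_n^{v+1}/2 .$$

Then $K_n\ge2^{jm}$. We claim that

$$\mu_n(m)\ge\min\big(K_n\rho_{Q_n},\,e^{-5\Gamma_n/6}\big). \tag{D2}$$

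For $n=j$ this follows from (D1). For the induction step, apply Lemma 4 with all marks thinned to rate $\min(K_n\rho_{Q_n},e^{-\gamma\Delta_n}/T')$.

If the first entry is smaller, the output rate is at least $K_{n+1}\rho_{Q_{n+1}}$, subject to the stated cap. If the second is smaller, the output rate in the window $T'$ is at least $e^{-6\Gamma_n/5}$. This exceeds $e^{-5\Gamma_{n+1}/6}$ by a large factor. Both cases give (D2).

For large $n$, choose the largest $j\le n$ such that $j(v+1)^{n-j}\ln2\ge-\ln\rho_{Q_n}$. The right side is of order $d^n$, and $v+1>d$, so $j\ge cn$. Maximality of $j$ then gives $(v+1)^{n-j}\le C\Delta_n/n$. We conclude that there are costs $m_n$ with

$$m_n\le\frac{C\Delta_n}{n+1},\qquad \mu_n(m_n)\ge e^{-5\Gamma_n/6}. \tag{D3}$$

For the finitely many small levels, take $m_n=|Q_n|$. The same bound holds for $P_n$, which is a prefix of $Q_n$.

### 3. Upper bound

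Consider the level-$n$ blocks within distance $C\lambda^n$ of $o$, with $C$ large enough to include a whole disordered block of level $n+1$. Call level $n$ *good* if both of the following hold in the top $H_n=e^{11\Gamma_n/12}$ rows:

- no disordered block breaks;
- each triple centered on an ordered block is crossed at cost at most $m_n$.

By Lemma 1, Eq. (D3) and (R2), a level is good except with probability $e^{-c\Gamma_n}$.

At a good level, these paths and the vertical dual crossings form a connected network of total cost at most $Cm_n$. This network crosses a disordered block of the next level. It therefore meets the next network if that level is also good.

Let $n$ be the first level with $\lambda^n\ge L$ or $\Gamma_n\ge C\ln t$. Then $\Delta_n\asymp N$, and a good level-$n$ network reaches a side or the bottom of the circuit. If levels $j,\dots,n$ are good, we can walk from $o$ along the top to the first network and then follow the networks upward in level. The total cost is at most

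$$C\lambda^j+C\sum_{i\le n}m_i .$$

If level $n$ is not good, use $S\le\min(L,t)$. Summing over the last level that is not good gives

$$\overline S\le C\sum_{i\le n}m_i+C\sum_j\lambda^{j+1}e^{-c\Gamma_j}+C\le\frac{C\Delta_n}n .$$

This proves (b).

## Appendix E: The two phases

Let $\delta>0$ and $\Delta=\Delta_{n_*}\asymp\xi^\beta$. Beyond level $n_*$ we need only one-sided estimates, so $a$ and $b$ now denote bounds.

Call these bounds *admissible* if $a_P\le a_Q\le b_Q-c\Delta$, if $a_P\le b_P\le b_Q$, and if the following hold for all $T\ge e^{a_P}$.

- An ordered block of type $Z$ has a bridge in time $T$ with probability at least $c\min(1,Te^{-a_Z})$.
- A disordered block of type $Z$ breaks in time $T$ with probability at most $\frac12Te^{-b_Z}$.
- An attachment across a disordered block occurs within time $e^{a_P}$ with probability at least $c$.

Lemma 1 supplies admissible bounds at level $n_*$. Put $A=a_Q-b_P$ and $B=b_Q-a_P$, and suppose $A\ge0$.

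A chain of blocks has a dual crossing if its ordered blocks have bridges and its disordered blocks do not break. By FKG, the probability of this event is at least the product of the individual probabilities. We use this fact on two time scales.

For $T=e^{a_P}$, it shows that a disordered block of the next level has a dual crossing with probability at least $c$. Combining this with an attachment across its first sub-block gives the next attachment bound. Repeating the attempt $\Delta^2$ times confines primal paths in the block to height $O(\Delta^2e^{a_P})$, up to a negligible probability per unit time. A break must then break all $w+1$ sub-blocks $\bar Q$ within one such window. Hence

$$b_Z'=b_Q+wB-O(\ln\Delta).$$

For $T=e^{b_P}$, an ordered block of the next level has a dual crossing with probability at least $ce^{-(w+1)A}$. Attachments extend this crossing to a bridge, so we can take

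$$a_Z'=a_Q+wA+O(\ln\Delta).$$

The last term ensures that $e^{a_P'}$ exceeds the windows just used.

Up to errors $O(\ln\Delta)$, this step multiplies $B+A$ by $d$ and multiplies $B-A$ by at least $u+v>d$. Initially $B+A\le3\Delta$ and $B-A\ge c\Delta$. Admissibility is preserved while $A\ge0$, and $A$ becomes negative after a bounded number of steps.

At that point, lower $b_P$ to $a_Q$ and perform one more step. The result is

$$a_Q\le b_P-c\Delta .$$

Set $T_*=e^{(a_Q+b_P)/2}$, so that $\ln T_*\asymp\xi^\beta$. Form a coarse lattice whose columns are pairs of adjacent blocks, one of each kind, and whose rows have height $T_*$. Call a site good if its disordered block has a vertical dual crossing of this row and the next, and both neighboring ordered blocks have bridges in this row.

A site is bad with probability at most $e^{-c\Delta}$, and these events have finite range of dependence. If all sites within a fixed distance of a given site are good, their paths form a dual circuit around it. A long primal path must therefore stay near bad sites. Counting coarse paths gives, for $r$ above a constant,

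$$\mathbb P(\text{a primal path from a given site reaches coarse distance }r)\le e^{-c\Delta r}. \tag{E1}$$

A union bound over starting sites gives $\tau\le CT_*\ln L$. The lower bound $\ln\tau\ge c\xi^\beta$ holds because the segment contains an ordered block of level $n_*$.

The entropy $S$ is at most twice the number of top gates to the left of $o$ that are connected to its right. Summing (E1) gives $\overline S\le C\xi$.

For $\delta<0$, duality gives (E1) for dual paths. A dual crossing within time $t$ then has probability at most $Ct\,e^{-c\Delta L/\xi}$. Thus $\ln\tau\ge c\xi^{\beta-1}L$.

Finally, apply (E1) at $\delta/2$. Once $L$ and $t/L$ exceed constants depending on $\delta$, it gives $\mathbb P_{\delta/2}(S=0)\le e^{-c'_\delta L}$. Equation (A1) then implies $S\ge c_\delta L$ with high probability at $\delta$. This proves (d) and completes the proof of the theorem. ∎
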